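# A short proof of the Janssen–Drees theorem on joint extremes of power products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janssen and Drees showed that a linear program governs the joint tail of two products of powers of regularly varying random variables. They deduced the extremal dependence structure of stochastic volatility models with Gamma-type log-volatility. We prove these results at full strength. All the exact asymptotics come from one application of dominated convergence, with a majorant supplied directly by the uniqueness of the optimal solution. The argument works in every dimension and allows degenerate optimal solutions.

## 1. The theorem and previous work

Call a random variable $X\ge0$ *regularly varying* if $P(X>rx)/P(X>x)\to1/r$ as $x\to\infty$, for every $r>0$. Vector inequalities are componentwise, $|\cdot|$ is the $\ell^1$ norm, $\mathbf 1=(1,\dots,1)$, and $0^0=1$.

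The central result of Janssen and Drees is the following.

**Theorem A** ([1, Theorem 4.2]). *Let $X_1,X_2,\dots$ be i.i.d. and regularly varying. Let $(\alpha_j)$ and $(\beta_j)$ be non-negative summable sequences, neither identically zero. Then $Y_0=\prod_jX_j^{\alpha_j}$ and $Y_1=\prod_jX_j^{\beta_j}$ converge almost surely. Assume $P(Y_0>0)>0$ and $P(Y_1>0)>0$. The program*
$$\text{minimize }\sum_j z_j\quad\text{subject to}\quad\sum_j\alpha_jz_j\ge1,\quad\sum_j\beta_jz_j\ge1,\quad z\ge0$$
*has an optimal solution $\kappa$. If it is unique, at most two of its coordinates are positive. The following hold as $x\to\infty$, for all $s_0,s_1>0$.*

*(i) $P(Y_0>x,Y_1>x)=x^{-|\kappa|+o(1)}$.*

*(ii) Suppose $\kappa$ is unique with support $\{i,j\}$, $i\ne j$. Put $\Delta=\alpha_i\beta_j-\alpha_j\beta_i$, $\lambda_0=(\beta_j-\beta_i)/\Delta$ and $\lambda_1=(\alpha_i-\alpha_j)/\Delta$. Then*
$$\frac{P(Y_0>s_0x,Y_1>s_1x)}{P(X_i>x^{\kappa_i})P(X_j>x^{\kappa_j})}\to\frac{|\Delta|\,s_0^{-\lambda_0}s_1^{-\lambda_1}}{(\alpha_i-\alpha_j)(\beta_j-\beta_i)}\,E\prod_{k\ne i,j}X_k^{\lambda_0\alpha_k+\lambda_1\beta_k}<\infty.$$

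*(iii) Suppose $\kappa$ is unique with support $\{i\}$. Then $P(Y_0>s_0x,Y_1>s_1x)/P(X_i>x^{\kappa_i})$ has the finite limit*
$$\begin{cases}
E\big[\min\big(s_0^{-1}\prod_{j\ne i}X_j^{\alpha_j},\ s_1^{-1}\prod_{j\ne i}X_j^{\beta_j}\big)^{1/\beta_i}\big],&\alpha_i=\beta_i,\\[3pt]
s_1^{-1/\beta_i}\,E\prod_{j\ne i}X_j^{\beta_j/\beta_i}1\{X_j^{\alpha_j}>0\},&\alpha_i>\beta_i,\\[3pt]
s_0^{-1/\alpha_i}\,E\prod_{j\ne i}X_j^{\alpha_j/\alpha_i}1\{X_j^{\beta_j}>0\},&\alpha_i<\beta_i.
\end{cases}$$

Their two main conclusions about volatility models, [1, Theorems 5.1 and 5.4], are stated and proved in Section 4.

### Previous proofs

The proof in [1] develops a two-factor estimate from Karamata's theorem, and from it a bivariate Potter bound. It then uses duality and complementary slackness to obtain moment bounds, and perturbed linear programs to remove remainder terms. Part (i) uses the Embrechts–Goldie product theorem. Part (iii) needs a separate argument based on Breiman's lemma. A new multivariate Breiman theorem is needed to pass from volatilities to returns.

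The strongest later result I know is [2, Theorem 3.3]. It treats $d$ finite products with real exponents, provided the unique optimal solution has exactly $d$ positive coordinates, so it does not contain (iii). Its proof uses $\mathbb M$-convergence on cones, duality and a multivariate Karamata theorem. The main work is to show that the part of the event near the boundary of the cone is negligible.

For two finite products, Zhang, Bolin, Engelke and Huser [3] find the logarithmic rate by a geometric method, assuming densities. They also compute the tail dependence coefficient when the largest exponents belong to the same factors.

### What is new

We apply dominated convergence to the whole event, in all variables at once. There is no remainder or boundary term, and the proof uses no duality, Karamata theorem, product theorem or Breiman lemma. Parts (ii) and (iii), and the passage to returns, become instances of one formula.

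That formula, Theorem 1 below, holds for non-negative exponents in every dimension without a non-degeneracy assumption. This generality appears to be new. Section 5 shows that the same argument also proves the main theorem of [2].

The devices themselves are classical. Combining Potter's bound with dominated convergence is the usual proof of Breiman's lemma [5]. Inequality (4) is a form of the stability of unique solutions of linear programs (cf. [6]). Smoothing by a small convolution is familiar from local limit theory (cf. [7]). The elementary arguments for the logarithmic rate and for truncating infinite products are adapted from [1, 2] and are given in full.

### Facts used about regular variation

Let $X$ be regularly varying and put $G(t)=P(X>e^t)$. Then $P(X>x)=x^{-1+o(1)}$, so $EX^\theta<\infty$ for $0\le\theta<1$. For every $\delta>0$ there are $K,t_0$ such that
$$G(t+u)\le K\,G(t)\,e^{-u+\delta|u|}\qquad(t\ge t_0,\ u\in\mathbb R).\tag{1}$$
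For $t+u\ge t_0$ this is Potter's bound [4, Theorem 1.5.6]. For $t+u<t_0$, apply that bound with $t_0-t$ in place of $u$, use $G\le1$, and replace $K$ by $K/G(t_0)$.

## 2. One formula for all cases

Let $X_1,\dots,X_n$ be independent and regularly varying. Let $A=(a_{ij})$ be a non-negative $d\times n$ matrix with no zero row. We allow $n=\infty$ if the $X_j$ are identically distributed and $\sum_{i,j}a_{ij}<\infty$. Let $m$ be the value of the program
$$\text{minimize }\mathbf 1\cdot z\quad\text{subject to}\quad Az\ge\mathbf 1,\quad z\ge0.\tag{2}$$
Let $V\in[0,\infty)^d$ be a random vector independent of $(X_j)$, with $E|V|^p<\infty$ for some $p>m$. Put
$$Y_i=V_i\prod_jX_j^{a_{ij}},$$
and assume $P(Y>0)>0$.

For finite $n$, an optimal solution $\kappa$ of (2) exists by compactness. For $n=\infty$, its existence and the convergence of the products are shown at the end of this section. Define
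$$J=\{j:\kappa_j>0\},\qquad I=\{i:(A\kappa)_i=1\},\qquad B=(a_{ij})_{i\le d,\ j\in J},$$
$$Z_i=V_i\prod_{j\notin J}X_j^{a_{ij}},\qquad N(x)=\prod_{j\in J}P(X_j>x^{\kappa_j}).$$
Note that $N(rx)/N(x)\to r^{-m}$ for $r>0$.

**Theorem 1.** *(a) $P(Y>x\mathbf 1)=x^{-m+o(1)}$.*

*(b) If $\kappa$ is unique, then $\#J\le\#I$, and for every $s\in(0,\infty)^d$,*
$$\frac{P(Y>xs)}{N(x)}\to L(s):=E\Big[1\{Z>0\}\int_{D_s}e^{-\mathbf 1\cdot u}\,du\Big]\in(0,\infty),\tag{3}$$
*where $D_s=\{u\in\mathbb R^J:\ Z_ie^{(Bu)_i}>s_i\text{ for all }i\in I\}$.*

We first take $n<\infty$. Write $t=\log x>0$ and $T=\log\max(1,V_1,\dots,V_d)$, so that $Ee^{pT}<\infty$.

### Proof of (b)

Replacing $V_i$ by $V_i/s_i$, we may assume $s=\mathbf 1$. Write $D=D_{\mathbf 1}$ and $L=L(\mathbf 1)$.

**Step 1: uniqueness gives a majorant.** Consider the closed cone
$$C=\{w\in\mathbb R^n:\ (Aw)_i\ge0\text{ for }i\in I,\quad w_j\ge0\text{ for }j\notin J\}.$$
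If $0\ne w\in C$, then $\kappa+\theta w$ is feasible for small $\theta>0$, so $\mathbf 1\cdot w>0$ by uniqueness. Compactness of $C\cap\{|w|=1\}$ gives $c\in(0,1)$ such that
$$\mathbf 1\cdot w\ge c|w|\qquad(w\in C).\tag{4}$$
Decrease $c$ so that $(1+c)m\le p$. We write vectors in $\mathbb R^n$ as pairs, with the coordinates in $J$ first. If $(Bu)_i=0$ for all $i\in I$, then $\pm(u,0)\in C$, and (4) gives $u=0$. Thus $B$ is injective and $\#J\le\#I$.

Put $y=(\log^+X_j)_{j\notin J}$. For $u\in D$, the vector $w=(u,y)+T\kappa$ lies in $C$, because
$$(Aw)_i=(Bu)_i+\sum_{j\notin J}a_{ij}y_j+T\ \ge\ (Bu)_i+\log Z_i>0\qquad(i\in I).$$
Hence (4) gives $\mathbf 1\cdot u+|y|+mT\ge c(|u|+|y|-mT)$. Equivalently,
$$-\mathbf 1\cdot u+c|u|\le H:=(1-c)|y|+(1+c)mT\qquad(u\in D).\tag{5}$$
By independence,
$$Ee^H=Ee^{(1+c)mT}\prod_{j\notin J}E(X_j\vee1)^{1-c}<\infty.$$

**Step 2: smooth and take the limit.** Fix $\tau>0$. Let $U_j$, $j\in J$, be uniform on $(0,\tau)$, independent of each other and of everything else. Define $Y^\tau$ like $Y$, with $X_je^{-U_j}$ in place of $X_j$ for $j\in J$. With $G_j(v)=P(X_j>e^v)$, the law of $\log X_j-U_j$ has density
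$$\big(G_j(v)-G_j(v+\tau)\big)/\tau$$
on $\mathbb R$. A possible atom at $-\infty$ contributes nothing to $\{Y^\tau>0\}$, since optimality of $\kappa$ forces every column of $B$ to be nonzero.

Condition on $V$ and $(X_j)_{j\notin J}$, and substitute $v_j=\kappa_jt+u_j$. This gives the identity
$$\frac{P(Y^\tau>x\mathbf 1)}{N(x)}=E\int_{\mathbb R^J}1\big\{Z_ie^{(Bu)_i}>x^{1-(A\kappa)_i}\ \forall i\big\}\prod_{j\in J}\frac{G_j(\kappa_jt+u_j)-G_j(\kappa_jt+u_j+\tau)}{\tau\,G_j(\kappa_jt)}\,du.$$
The threshold $x^{1-(A\kappa)_i}$ equals $1$ for $i\in I$ and decreases to $0$ otherwise. So the indicator increases to $1\{Z>0,\ u\in D\}$. By regular variation, the product tends to $\gamma_\tau e^{-\mathbf 1\cdot u}$, where
$$\gamma_\tau=\big((1-e^{-\tau})/\tau\big)^{\#J}.$$
By (1) with $\delta=c/2$, and then (5), the integrand is bounded for large $x$ by a constant multiple of
$$1\{u\in D\}\,e^{-\mathbf 1\cdot u+c|u|/2}\le e^He^{-c|u|/2}.$$
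The right side is integrable with respect to $P\otimes du$. Dominated convergence gives $L<\infty$ and
$$P(Y^\tau>x\mathbf 1)/N(x)\to\gamma_\tau L.$$

**Step 3: remove the smoothing.** With $b=\max_i\sum_{j\in J}|a_{ij}|$, we have $e^{-b\tau}Y^\tau\le Y\le e^{b\tau}Y^\tau$. Hence
$$P(Y^\tau>e^{b\tau}x\mathbf 1)\le P(Y>x\mathbf 1)\le P(Y^\tau>e^{-b\tau}x\mathbf 1).$$
Every limit point of $P(Y>x\mathbf 1)/N(x)$ therefore lies between $e^{-mb\tau}\gamma_\tau L$ and $e^{mb\tau}\gamma_\tau L$. Letting $\tau\downarrow0$ proves the convergence in (3).

Finally, $P(Z>0)\ge P(Y>0)>0$. On $\{Z>0\}$, the open set $D$ contains all large multiples of $(\kappa_j)_{j\in J}$. Thus $L>0$. ∎

### Proof of (a)

Choose $r>0$ with $P(Z>r\mathbf 1)>0$. For $x\ge r$, the conditions $Z>r\mathbf 1$ and $X_j>(x/r)^{\kappa_j}$ for $j\in J$ imply $Y>x\mathbf 1$. So
$$P(Y>x\mathbf 1)\ge P(Z>r\mathbf 1)\,N(x/r)=x^{-m+o(1)}.$$

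Conversely, if $Y>x\mathbf 1$, then $z_j=(\log^+X_j+T\kappa_j)/t$ is feasible for (2). Its cost is at least $m$, which means
$$e^{mT}\prod_j(X_j\vee1)\ge x^m.$$
The left side has finite moments of every order $\theta\in(0,1)$. Markov's inequality gives $P(Y>x\mathbf 1)=O(x^{-\theta m})$ for each such $\theta$. ∎

### Infinitely many factors

Fix a finitely supported feasible vector $z^0$, and put $b_j=\max_ia_{ij}$. Choose $k$ such that $z^0_j=0$ and $b_j\max(p,|z^0|)\le1/2$ for all $j>k$. If $z$ is feasible with finite cost, then
$$(z_1,\dots,z_k,0,0,\dots)+\Big(\sum_{j>k}b_jz_j\Big)z^0$$
is feasible and cheaper by at least $\frac12\sum_{j>k}z_j$. So (2) has the same value and optimal solutions as the program on the first $k$ columns.

Monotone convergence and Jensen's inequality give
$$E\prod_{j>k}(X_j\vee1)^{pb_j}\le\big(E(X_1\vee1)^{1/2}\big)^{2p\sum_{j>k}b_j}<\infty.$$
In particular, $\sum_jb_j\log^+X_j<\infty$ almost surely, so all the products converge in $[0,\infty)$. Moreover, the vector with coordinates $V_i\prod_{j>k}X_j^{a_{ij}}$ has a finite $p$-th moment. Apply the finite case with this vector in place of $V$. Neither $Y$ nor $Z$ changes, so Theorem 1 is proved. ∎

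## 3. Proof of Theorem A

We evaluate (3) in two cases.

**The case $\#J=d$.** All constraints are active and $B$ is invertible. Put $\lambda^{\mathsf T}=\mathbf 1^{\mathsf T}B^{-1}$. For each unit vector $e_i$ we have $(B^{-1}e_i,0)\in C$, so $\lambda_i>0$ by (4). The substitution $v=Bu$ turns the integral into a product of integrals $\int_{\log(s_i/Z_i)}^\infty e^{-\lambda_iv_i}dv_i$. Thus
$$L(s)=\frac1{|\det B|}\,E\prod_{i=1}^d\frac{(Z_i/s_i)^{\lambda_i}}{\lambda_i}.\tag{6}$$

**The case $J=\{k\}$.** Put $a=\min_ia_{ik}$. Then $a>0$, $\kappa_k=1/a$ and $I=\{i:a_{ik}=a\}$. On $\{Z>0\}$ the set $D_s$ is a half-line, and
$$L(s)=E\Big[1\{Z>0\}\min_{i\in I}(Z_i/s_i)^{1/a}\Big].\tag{7}$$

Now take $d=2$, $V=\mathbf 1$, and rows $(\alpha_j)$ and $(\beta_j)$. We check the positivity hypothesis. If $P(X_1=0)>0$, the assumptions $P(Y_i>0)>0$ force all but finitely many exponents to vanish. If $P(X_1=0)=0$, Kolmogorov's zero–one law gives $Y_0,Y_1>0$ almost surely. In both cases $P(Y>0)>0$, and almost surely each $Z_i$ is positive exactly when all its factors are.

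Part (i) is now Theorem 1(a), and the bound on the support is $\#J\le2$. Part (ii) is (6) with
$$B=\begin{pmatrix}\alpha_i&\alpha_j\\ \beta_i&\beta_j\end{pmatrix},\qquad\mathbf 1^{\mathsf T}B^{-1}=(\lambda_0,\lambda_1).$$
The three cases of (iii) are (7) for the three possible sets $I$. ∎

## 4. The stochastic volatility theorems

A model with *Gamma-type log-volatility* [1, Definition 3.1] has returns and volatilities
$$R_t=\sigma_t\varepsilon_t,\qquad\log\sigma_t=\sum_{j\ge0}\alpha_j\xi_{t-j}.$$
Here $(\xi_t)$ and $(\varepsilon_t)$ are independent i.i.d. sequences, and:

- $\alpha_j\in[0,1]$, $\max_j\alpha_j=1$, and $\alpha_j=O(j^{-\theta})$ for some $\theta>1$;
- $E\xi_0^2<\infty$ and $P(\xi_0>z)\sim Kz^\beta e^{-z}$, with $K>0$ and $\beta\ne-1$;
- $P(\varepsilon_0>0)>0$ and $E|\varepsilon_0|^{1+\delta}<\infty$ for some $\delta>0$.

Set $\alpha_j=0$ for $j<0$.

A vector $Y$ is *regularly varying on $(0,\infty)^2$ with index $-m$* if $P(Y\in xS)/P(Y>x\mathbf 1)\to\nu(S)$ for all $\nu$-continuity sets $S\subset(0,\infty)^2$ bounded away from the axes. The measure $\nu$ on $(0,\infty)^2$ must be nonzero, finite on such sets, and homogeneous of order $-m$.

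**Theorem B** ([1, Theorem 5.1]). *Fix $h\ge1$. Suppose that (2), with columns $(\alpha_{j-h},\alpha_j)^{\mathsf T}$ for $j\ge0$, has a unique optimal solution $\kappa$, of cost $m$. Suppose $E(\varepsilon_0^+)^p<\infty$ for some $p>m$.*

*Let $(Y_0,Y_h)$ be $(\sigma_0,\sigma_h)$ or $(R_0,R_h)$, and let $(V_0,V_h)$ be $(1,1)$ or $(\varepsilon_0^+,\varepsilon_h^+)$, respectively. Then $(Y_0,Y_h)$ is regularly varying on $(0,\infty)^2$ with index $-m$, and for $s_0,s_h>0$,*
$$\frac{P(Y_0>s_0x,Y_h>s_hx)}{P(Y_0>x,Y_h>x)}\to\frac{\ell(s_0,s_h)}{\ell(1,1)},$$
*where $\ell$ is given as follows.*

*(i) If $\kappa$ has support $\{i,j\}$, $i\neq j$, then*
$$\ell(s_0,s_h)=\big(s_0^{\alpha_i-\alpha_j}s_h^{\alpha_{j-h}-\alpha_{i-h}}\big)^{1/(\alpha_j\alpha_{i-h}-\alpha_i\alpha_{j-h})}.$$

*(ii) If $\kappa$ has support $\{i\}$, then $i\ge h$, $\alpha_i=\alpha_{i-h}$, and*
$$\ell(s_0,s_h)=E\Big[\min\Big(\frac{V_0}{s_0}\prod_{j\ne i}e^{\alpha_{j-h}\xi_{h-j}},\ \frac{V_h}{s_h}\prod_{j\ne i}e^{\alpha_j\xi_{h-j}}\Big)^{1/\alpha_i}\Big].$$

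*Proof.* Replacing returns by their positive parts changes none of the events in question. Apply Theorem 1 with $X_j=e^{\xi_{h-j}}$ and the given $V$. The positivity hypothesis holds because $\sum_j\alpha_jE|\xi_0|<\infty$ makes the volatilities almost surely positive. Formula (6) gives (i).

In (ii), feasibility gives $\alpha_i,\alpha_{i-h}>0$, so $i\ge h$. If $\alpha_i>\alpha_{i-h}$, the second constraint is slack. Moving a little mass from coordinate $i$ to $i+h$ then makes both constraints strict at the same cost. If $\alpha_i<\alpha_{i-h}$, moving a little mass to $i-h$ does the same. In either case, scaling down contradicts optimality. Hence $\alpha_i=\alpha_{i-h}$, and (7) gives (ii).

In both cases both constraints are active. Let $\mu$ be the image of $1\{Z>0\}\,dP\otimes e^{-\mathbf 1\cdot u}du$ under $(\omega,u)\mapsto(Z_i(\omega)e^{(Bu)_i})_i$. This is a measure on $(0,\infty)^2$, and $\mu\{v:v>s\}=L(s)$. Translating $u$ by $(\kappa_j\log r)_{j\in J}$ shows that $\mu(rS)=r^{-m}\mu(S)$.

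Restrict $\mu$ and the measures $P(Y\in x\,\cdot)/N(x)$ to $(r,\infty)^2$, for any $r>0$. By (3), the total masses and survival functions converge, so these finite measures converge weakly. This proves regular variation with $\nu=\mu/L(\mathbf 1)$. ∎

A pair $(Y_0,Y_h)$ with common marginal distribution $F$ has *coefficient of tail dependence* $\eta$ if, with $q(x)=F^\leftarrow(1-1/x)$, the function $P(Y_0>q(x),Y_h>q(x))$ varies regularly with index $-1/\eta$.

**Theorem C** ([1, Theorem 5.4]). *For every $(\eta_1,\dots,\eta_M)\in[1/2,1]^M$ there is a model with Gamma-type log-volatility in which both $(\sigma_0,\sigma_h)$ and $(R_0,R_h)$ have coefficient of tail dependence $\eta_h$, for $1\le h\le M$.*

*Proof.* As in [1], we use well-separated pairs of coefficients. Making the two coefficients of each pair equal avoids the non-unique programs that arise there.

Take $\xi_t$ standard exponential and $\varepsilon_t$ standard normal. Set
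$$\alpha_0=1,\qquad\alpha_{3Mh}=\alpha_{3Mh+h}=\eta_h\quad\text{whenever }\eta_h>1/2,$$
and let all other coefficients vanish. Two nonzero coefficients at distance at most $M$ must form one of these pairs.

Suppose exactly $k\ge1$ coefficients equal $1$. The corresponding factors of $\sigma_0$ multiply to $e^\Gamma$, where $\Gamma$ has the Gamma$(k,1)$ law, so $e^\Gamma$ is regularly varying. The product of the other factors has a finite moment of some order greater than $1$. Theorem 1 with $d=n=1$ shows that the upper tails of $\sigma_0$ and $R_0$ vary regularly with index $-1$. Their functions $q$ therefore vary regularly with index $1$, by inversion [4, Theorem 1.5.12]. It remains to show that the joint tails at level $x$ vary regularly with index $-1/\eta_h$.

If $\eta_h=1/2$, the observations at times $0$ and $h$ share no innovation. They are independent, and the index is $-2$.

If $\eta_h>1/2$, one column of the program, say column $j_*$, equals $(\eta_h,\eta_h)^{\mathsf T}$. Every other column has entry sum at most $1$. Adding the two constraints gives
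$$2\le2\eta_h|z|-(2\eta_h-1)\sum_{j\ne j_*}z_j.$$
So the unique optimal solution puts mass $1/\eta_h$ on $j_*$. Theorem B gives the index $-1/\eta_h$. ∎

## 5. Exponents of either sign

The main theorem of the sequel [2] needs only a different $H$ in (5).

**Theorem D** ([2, Theorem 3.3]). *Let $A$ be a real $d\times n$ matrix, $n<\infty$, for which (2) has a unique optimal solution with $\#J=d$. Then $B$ is invertible. Put $\lambda^{\mathsf T}=\mathbf 1^{\mathsf T}B^{-1}$ and $\rho=A^{\mathsf T}\lambda$.*

*Let $X_j\ge0$ be independent, and regularly varying for $j\in J$. For $j\notin J$, assume that $EX_j^{\rho_j+\epsilon}$ and $EX_j^{\rho_j-\epsilon}$ are finite for some $\epsilon>0$. Put $Y_i=\prod_jX_j^{a_{ij}}$, with $0\cdot\infty=0$. Then, for $s>0$,*
$$\frac{P(Y>xs)}{N(x)}\to\frac1{|\det B|}\prod_{i=1}^d\frac{s_i^{-\lambda_i}}{\lambda_i}\prod_{j\notin J}EX_j^{\rho_j}.$$

*Proof.* The proof of (4) did not use the signs of the entries of $A$. So, as before, all constraints are active, $B$ is invertible and $\lambda>0$.

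If $P(X_j=0)>0$, then $\rho_j>0$. Indeed, $\rho_j=1$ for $j\in J$, and the moment assumption forces $\rho_j\ge\epsilon$ for $j\notin J$. Column $j$ then has a positive entry. Hence the event that some $X_j$ vanishes contributes to neither side, and we restrict all expectations to its complement.

Absorb $s$ by taking $V_i=1/s_i$, and put $W=(\log Z_i)_i$. For $u\in D$, the vector $v=Bu+W$ is positive, and
$$\mathbf 1\cdot u=\lambda\cdot v-\lambda\cdot W,\qquad|u|\le\|B^{-1}\|\,(|v|+|W|),$$
where $\|\cdot\|$ is the $\ell^1$ operator norm. For $0<\delta\le\min_i\lambda_i$ and $c=\delta/\|B^{-1}\|$, it follows that
$$-\mathbf 1\cdot u+c|u|\le H:=\lambda\cdot W+\delta|W|\qquad(u\in D).$$
Now $e^H\le\sum_{\zeta\in\{\pm1\}^d}e^{(\lambda+\delta\zeta)\cdot W}$. Each summand is a constant times $\prod_{j\notin J}X_j^{\rho_j+\delta(A^{\mathsf T}\zeta)_j}$, which is integrable for small $\delta$. The convergence argument of Steps 2 and 3, and the evaluation (6), now apply unchanged. ∎
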